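\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\IR{\mathbb{R}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\q{\mathfrak{q}}
\def\lra{\longrightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Domination of forms via a maximum principle]{Domination of
quadratic forms via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

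\begin{abstract}
We give a short proof of the theorem of Lenz, Schmidt and Wirth that
describes domination of semigroups on ordered Hilbert spaces by
quadratic forms. It uses neither invariant sets in a product space nor
lattice operations. The proof also shows that their equivalence, stated
for self-dual isotone projection cones, holds for every positive cone.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A semigroup $(e^{-tA})$ is dominated by a semigroup $(e^{-tB})$ if
$$\abs{e^{-tA}f}\leq e^{-tB}\abs{f}$$
for all $f$ and all $t\geq 0$. The model case is the diamagnetic
inequality, where $A$ and $B$ are Schr\"odinger operators with and
without a magnetic field. As such operators are usually defined by
quadratic forms, one would like to read off domination from the forms.

The subject goes back to Kato's inequality \cite{Kat72}. Following
\cite{Sim77}, Simon \cite{Sim79} and Hess, Schrader and Uhlenbrock
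\cite{HSU} proved that domination is equivalent to a Kato inequality for
the generators. In \cite{HSU} the modulus is replaced by an abstract map
$S$, called an absolute pairing, from a Hilbert space $\H$ onto a cone
$\K_+$ in a second Hilbert space $\K$ (see also \cite{Ber}). A criterion
involving only the forms was found by Ouhabaz \cite{Ouh96} for scalar
$L^2$-spaces. It was extended to vector-valued functions in
\cite{Ouh99} and by Manavi, Vogt and Voigt \cite{MVV}.

Lenz, Schmidt and Wirth \cite{LSW} carried this criterion over to
absolute pairings. They showed that domination of the semigroups always
implies domination of the forms, and that the converse holds if $\K_+$
is a self-dual isotone projection cone. Like \cite{MVV}, they express
domination as invariance of a convex subset of $\H\oplus\K$. They then
determine the projection onto this set by a long lattice computation and
apply Ouhabaz's invariance criterion to two different direct sums of
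forms.

The purpose of this note is to give a direct proof of their theorem. To
pass from forms to resolvents, we take solutions of $(A+\alpha)u=f$ and
$(B+\alpha)v=Sf$ and test with the positive part of $Su-v$, as in the
weak maximum principle. To pass from semigroups to forms, we split a
vector into two paired summands and use the bounded approximating forms.
Beyond the spectral theorem and the basic properties of Hilbert space
projections, nothing is taken for granted.

The only property of the order needed for the converse is that
$(x-v)_+\leq x$ for $x,v\in\K_+$, where the positive part is the
projection onto $\K_+$. Under the hypotheses of \cite{LSW} this is
trivial. It turns out to follow from the mere existence of an absolute
pairing. Hence the additional hypotheses on the cone, whose role is
pointed out in \cite[Remark 3.6]{LSW}, can be dropped.

\smallskip

Section \ref{sec:background} fixes the setting. Section \ref{sec:tools}
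contains the splitting lemma (Lemma \ref{lem:split}) and the inequality
just mentioned (Proposition \ref{prop:trunc}). The characterization
(Theorem \ref{thm:main}) is proved in Section \ref{sec:main}, where we
also discuss the origin of the ideas. Section \ref{sec:appl} gives two
applications and is not needed for the proof.

\section{Background on cones, forms and absolute pairings}
\label{sec:background}
The material of this section is known, and the terminology is that of
\cite{LSW}. Throughout, $\K$ is a real Hilbert space and $\H$ is a real
or complex Hilbert space.

\subsection{Positive cones and invariant semigroups}

\begin{definition}[Positive cone]
A positive cone is a non-empty closed convex cone $\K_+\subset\K$ with
$\langle\K_+,\K_+\rangle\geq0$. We write $x\leq y$ if $y-x\in\K_+$, and
$z_+$ for the point of $\K_+$ nearest to $z\in\K$. The dual cone is
$$\K_+^\circ=\{x\in\K\mid\langle x,g\rangle\geq0\text{ for all }
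g\in\K_+\}.$$
The cone is self-dual if $\K_+=\K_+^\circ$. It is an isotone projection
cone if $x\leq y$ implies $x_+\leq y_+$.
\end{definition}

Recall that the projection $p$ of $u$ onto a non-empty closed convex set
$C$ is the unique $p\in C$ with $\Re\langle u-p,h-p\rangle\leq0$ for all
$h\in C$. For $C=\K_+$ this is Moreau's decomposition \cite{Mor62}: with
$z_-=z_+-z$ one has
\begin{equation}\label{eq:moreau}
z=z_+-z_-,\qquad z_+\in\K_+,\qquad z_-\in\K_+^\circ,\qquad
\langle z_+,z_-\rangle=0,
\end{equation}
and these four conditions determine $z_+$ and $z_-$.

Let $T\geq0$ be a self-adjoint operator with form $\q$. By the spectral
theorem,
\begin{equation}\label{eq:formulas}
(T+\alpha)^{-1}=\int_0^\infty e^{-\alpha t}e^{-tT}\,dt,\qquad
e^{-tT}=\lim_{n\to\infty}\Bigl(1+\frac tnT\Bigr)^{-n}
\end{equation}
in the strong sense for $\alpha,t>0$. The approximating forms
$$\q_t(x,y)=\frac1t\langle x-e^{-tT}x,y\rangle,\qquad t>0,$$
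are bounded, symmetric and non-negative. Again by the spectral theorem,
$x\in D(\q)$ if and only if $\q_t(x):=\q_t(x,x)$ stays bounded as
$t\downarrow0$, and $\q_t(x,y)\to\q(x,y)$ for $x,y\in D(\q)$ (cf.
\cite[Lemma 1.3.4]{FOT}).

The following is the easy half of the first Beurling--Deny criterion,
with its usual proof.

\begin{lemma}\label{lem:BD}
Let $B\geq0$ be a self-adjoint operator on $\K$ with form $\b$ such that
$(e^{-tB})$ leaves $\K_+$ invariant. If $z\in D(\b)$, then
$z_+\in D(\b)$ and $\b(z_+)\leq\b(z,z_+)$.
\end{lemma}
\begin{proof}
By \eqref{eq:moreau} we have
$\b_t(z_+,z_-)=-\frac1t\langle e^{-tB}z_+,z_-\rangle\leq0$, that is,
$\b_t(z_+)\leq\b_t(z,z_+)$. The Cauchy--Schwarz inequality gives
$\b_t(z_+)\leq\b_t(z)$, so $z_+\in D(\b)$. Now let $t\downarrow0$.
\end{proof}

\subsection{Absolute pairings and dominated operators}

\begin{definition}[Absolute pairing]
Let $\K_+$ be a positive cone and $S\colon\H\lra\K_+$ a map. Call
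$f,h\in\H$ paired if $\langle f,h\rangle=\langle Sf,Sh\rangle$. The map
$S$ is an absolute pairing if
\begin{itemize}
\item[(S1)] $\abs{\langle f,h\rangle}\leq\langle Sf,Sh\rangle$ and
$\norm{Sf}=\norm f$ for all $f,h\in\H$,
\item[(S2)] for all $f\in\H$ and $g\in\K_+$ there is an $h\in\H$ paired
with $f$ such that $Sh=g$.
\end{itemize}
\end{definition}

From now on a positive cone $\K_+$ and an absolute pairing
$S\colon\H\lra\K_+$ are fixed. For $p\in\H$ and $v\in\K$ we have
\begin{equation}\label{eq:dual}
v-Sp\in\K_+^\circ\quad\Longleftrightarrow\quad
\Re\langle p,h\rangle\leq\langle v,Sh\rangle\text{ for all }h\in\H.
\end{equation}
Indeed, ``$\Rightarrow$'' follows from (S1). For ``$\Leftarrow$'' take
$g\in\K_+$ and insert an $h$ paired with $p$ such that $Sh=g$.

\begin{definition}[Domination of operators]
A bounded operator $P$ on $\H$ is dominated by a bounded operator $Q$ on
$\K$ if $QSf-S(Pf)\in\K_+^\circ$ for all $f\in\H$. By \eqref{eq:dual}
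this is equivalent to
\begin{equation}\label{eq:dom}
\Re\langle Pf,h\rangle\leq\langle QSf,Sh\rangle\quad\text{for all }
f,h\in\H.
\end{equation}
For families of operators, domination is understood member by member.
\end{definition}

\section{Two properties of absolute pairings}\label{sec:tools}
The first property relates sums in $\H$ to sums in $\K_+$. It combines
the lemma on differences in \cite[Section 1.2]{LSW} with the additivity
of $S$ on paired vectors from \cite[Section 2]{Gow19}. Both follow from
one identity.

\begin{lemma}[Splitting]\label{lem:split}
For $f,f_1,f_2\in\H$ the following are equivalent:
\begin{itemize}
\item[(i)] $f=f_1+f_2$, and $f_1$ is paired with $f_2$.
\item[(ii)] $Sf=Sf_1+Sf_2$, and $f$ is paired with both $f_1$ and $f_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\delta(f,h)=\langle Sf,Sh\rangle-\Re\langle f,h\rangle$. By (S1),
$\delta(f,h)\geq0$, with equality exactly when $f$ and $h$ are paired.
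As $S$ preserves norms, expanding the squares gives
$$\norm{f-f_1-f_2}^2+2\delta(f_1,f_2)
=\norm{Sf-Sf_1-Sf_2}^2+2\delta(f,f_1)+2\delta(f,f_2).$$
Assertion (i) says that the left side vanishes, and (ii) says that the
right side does.
\end{proof}

The second property concerns the order on $\K$. For an isotone
projection cone it is immediate from $x-v\leq x$ and $x_+=x$. Readers
interested only in the theorem as stated in \cite{LSW} may therefore
skip the proof.

\begin{proposition}[Truncation]\label{prop:trunc}
If $x,v\in\K_+$, then $(x-v)_+\leq x$.
\end{proposition}
\begin{proof}
The set $C=\{p\in\H\mid v-Sp\in\K_+^\circ\}$ is closed and convex by
\eqref{eq:dual}, and it contains $0$. Choose $u\in\H$ with $Su=x$, let
$p$ be the projection of $u$ onto $C$, and put $r=u-p$. By (S2) there is
an $h$ paired with $r$ such that $Sh=v$. Then $h\in C$, and so
$$\langle Sr,v\rangle=\Re\langle r,h\rangle\leq\Re\langle r,p\rangle
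\leq\langle Sr,Sp\rangle\leq\langle Sr,v\rangle$$
by the projection inequality, by (S1) and by $p\in C$, in this order.
Thus equality holds throughout, which means that $r$ is paired with $p$
and $\langle Sr,v-Sp\rangle=0$. Lemma \ref{lem:split} gives $x=Sr+Sp$.
Hence
$$x-v=Sr-(v-Sp)$$
is the decomposition \eqref{eq:moreau} of $x-v$, and
$(x-v)_+=Sr=x-Sp\leq x$.
\end{proof}

\section{The form criterion for domination}\label{sec:main}
We first recall the condition on the forms. It originates in
\cite{Ouh96,MVV} and is taken in this generality from \cite{LSW}.

\begin{definition}[Generalized ideal]
A subspace $U\subset\H$ is a generalized ideal of a subspace
$V\subset\K$ if
\begin{itemize}
\item[(I1)] $Sf\in V$ for all $f\in U$,
\item[(I2)] for all $f\in U$ and $g\in V$ with $0\leq g\leq Sf$ there is
an $h\in U$ paired with $f$ such that $Sh=g$.
\end{itemize}
\end{definition}

\begin{definition}[Domination of forms]
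A closed form $\a$ on $\H$ is dominated by a closed form $\b$ on $\K$ if
$D(\a)$ is a generalized ideal of $D(\b)$ and
\begin{equation}\label{eq:kato}
\Re\a(f,h)\geq\b(Sf,Sh)\quad\text{for all paired }f,h\in D(\a).
\end{equation}
\end{definition}

The next result is \cite[Theorem 3.5]{LSW}, except that there
(iii)$\implies$(i) is obtained only for self-dual isotone projection
cones.

\begin{theorem}[Form criterion for domination]\label{thm:main}
Let $\K_+\subset\K$ be a positive cone and $S\colon\H\lra\K_+$ an
absolute pairing. Let $A$ and $B$ be self-adjoint operators on $\H$ and
$\K$ with $A,B\geq-\lambda$, and let $\a$ and $\b$ be their forms.
Suppose that $e^{-tB}\K_+\subset\K_+$ for all $t\geq0$. Then the
following are equivalent:
\begin{itemize}
\item[(i)] $(e^{-tA})_{t\geq0}$ is dominated by $(e^{-tB})_{t\geq0}$.
\item[(ii)] $((A+\alpha)^{-1})_{\alpha>\lambda}$ is dominated by
$((B+\alpha)^{-1})_{\alpha>\lambda}$.
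\item[(iii)] $\a$ is dominated by $\b$.
\end{itemize}
\end{theorem}
\begin{proof}
Adding the same constant to $A$ and $B$, and adjusting $\lambda$,
affects neither the hypothesis nor the three assertions. For (iii) this
is because $\langle f,h\rangle=\langle Sf,Sh\rangle$ for paired vectors.
So let $\lambda=0$. By \eqref{eq:formulas}, $(B+\alpha)^{-1}$ leaves
$\K_+$ invariant for $\alpha>0$.

\smallskip

(i)$\iff$(ii): Inequality \eqref{eq:dom} is preserved under positive
multiples, integrals and strong limits. Thus (i) implies (ii) by the
first formula in \eqref{eq:formulas}. Conversely, (ii) says that
$P=(1+sA)^{-1}$ is dominated by $Q=(1+sB)^{-1}$ for $s>0$. Then $P^n$ is
dominated by $Q^n$, since for $g\in\K_+$ we have $Qg\in\K_+$ and
inductively
$$\langle S(P^{n+1}f),g\rangle\leq\langle S(P^nf),Qg\rangle
\leq\langle Q^{n+1}Sf,g\rangle.$$
The second formula in \eqref{eq:formulas} now gives (i).

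\smallskip

(i)$\implies$(iii): By \eqref{eq:dom}, all paired $f,h\in\H$ satisfy
\begin{equation}\label{eq:approx}
\Re\a_t(f,h)\geq\b_t(Sf,Sh).
\end{equation}
Taking $h=f$ gives (I1), and then $t\downarrow0$ gives \eqref{eq:kato}.
For (I2) let $f\in D(\a)$ and $g\in D(\b)$ with $0\leq g\leq Sf$. Choose
$f_1,f_2\in\H$ paired with $f$ such that $Sf_1=g$ and $Sf_2=Sf-g$. By
Lemma \ref{lem:split}, $f=f_1+f_2$ and $f_1$ is paired with $f_2$. Hence
$\a_t(f_2)\geq0$ and \eqref{eq:approx} yield
$$\a_t(f_1)\leq\a_t(f)-2\Re\a_t(f_1,f_2)\leq\a_t(f)-2\b_t(g,Sf-g).$$
The right side converges as $t\downarrow0$, because $f\in D(\a)$ and
$g,Sf\in D(\b)$. Therefore $f_1\in D(\a)$.

\smallskip

(iii)$\implies$(ii): Fix $\alpha>0$. After adding $\alpha$ to both
operators, we have $A,B\geq\alpha$ and must show that $A^{-1}$ is
dominated by $B^{-1}$. For $f\in\H$ put
$$u=A^{-1}f,\qquad v=B^{-1}Sf\in\K_+,\qquad w=(Su-v)_+.$$
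By (I1) we have $Su-v\in D(\b)$, so $w\in D(\b)$ by Lemma \ref{lem:BD}.
Moreover, $0\leq w\leq Su$ by Proposition \ref{prop:trunc}. Thus (I2)
provides an $h\in D(\a)$ paired with $u$ such that $Sh=w$. Using Lemma
\ref{lem:BD}, \eqref{eq:kato} and (S1) in turn, we get
$$\alpha\norm w^2\leq\b(w)\leq\b(Su-v,w)\leq\Re\a(u,h)-\b(v,w)
=\Re\langle f,h\rangle-\langle Sf,Sh\rangle\leq0.$$
Hence $w=0$, and \eqref{eq:moreau} shows that
$B^{-1}Sf-S(A^{-1}f)=v-Su\in\K_+^\circ$.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item The proof of (i)$\iff$(ii) is the standard one (see \cite{HSU} and
\cite[Appendix A]{Ber}). Deriving a Kato inequality from the
approximating forms goes back to Simon \cite{Sim77}. Here the same forms
also give (I2), which \cite{LSW} obtains from the invariance criterion.

\item Passing from a Kato inequality to the resolvents is the route of
\cite{Sim79,HSU}. Those papers test with $(B+\alpha)^{-1}g$ for
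$g\in\K_+$. This element need not lie below $Su$, so (I2) does not apply
to it. The element $(Su-v)_+$ does lie below $Su$. It is the classical
test function of the weak maximum principle (cf. \cite[Theorem 8.1]{GT}),
and no novelty is claimed for this device on $L^2$-spaces. A recent
treatment of Hilbert bundles over Dirichlet spaces, which also works
with resolvents and the semigroup description of the form domain, is
\cite[Theorem 2.1.2]{Mis26}.

\item Absolute pairings are special cases of the Fan--Theobald--von
Neumann systems of Gowda \cite{Gow19}, where paired vectors are said to
commute. That $r$ and $p$ are paired in Proposition \ref{prop:trunc} is
an instance of the commutation principles of that theory (see also
\cite{JG23}). For rearrangements in $\IR^n$, the proof reflects the
known reduction of the projection onto a permutahedron to isotonic
regression \cite{BTBD20}. We are not aware of an earlier statement of
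the proposition for general absolute pairings.

\item As in \cite{LSW}, all forms are symmetric. The results of
\cite{Ouh96,MVV} on $L^2$-spaces also cover non-symmetric forms, which
we do not treat.
\end{itemize}
\end{remark}

\section{Applications}\label{sec:appl}
We show that of the two hypotheses on the cone in \cite{LSW}, isotonicity
is automatic, while self-duality excludes natural examples.

\subsection{Cones that admit an absolute pairing}

\begin{corollary}
If there is an absolute pairing $S\colon\H\lra\K_+$, then $\K_+$ is an
isotone projection cone.
\end{corollary}
\begin{proof}
Let $x\leq y$ and put $z=y_+-(y-x)$. Proposition \ref{prop:trunc} gives
$z_+\leq y_+$, hence
$0\leq\langle z_+,y_-\rangle\leq\langle y_+,y_-\rangle=0$. Thus
$x=z_+-(z_-+y_-)$ is the decomposition \eqref{eq:moreau} of $x$, and
$x_+=z_+\leq y_+$.
\end{proof}

\subsection{Rearrangements on finite graphs}
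The following comparison is of a type familiar from symmetrization
theory (cf. \cite{Ber}) and serves only as an illustration.

Let $n\geq2$ and $\H=\K=\IR^n$, and put $d_k(g)=g_k-g_{k+1}$ for
$1\leq k\leq n$, where $g_{n+1}=0$. The positive cone
$\K_+=\{g\mid d_k(g)\geq0\text{ for all }k\}$ is not self-dual. Let
$Sf=f^*$ be the decreasing rearrangement of
$(\abs{f_1},\dots,\abs{f_n})$. By the rearrangement inequality and its
equality case, $S$ is an absolute pairing, and $f,h$ are paired if and
only if one signed permutation maps $f$ to $f^*$ and $h$ to $h^*$.

Given edge weights $\omega(x,y)=\omega(y,x)\geq0$ on $\{1,\dots,n\}$,
define
$$\a(f)=\sum_{x<y}\omega(x,y)(f_x-f_y)^2,\qquad
\b(g)=\sum_{k=1}^{n-1}c_kd_k(g)^2,\qquad
c_k=\min_{\#U=k}\sum_{x\in U,\,y\notin U}\omega(x,y).$$
Let $A$ and $B$ be the associated operators.

\begin{proposition}
For all $f\in\IR^n$, $t\geq0$ and $1\leq k\leq n$,
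$$\sum_{j=1}^k(e^{-tA}f)^*_j\leq\sum_{j=1}^k(e^{-tB}f^*)_j.$$
\end{proposition}
\begin{proof}
With $c_k=0$ for $k\notin\{1,\dots,n-1\}$ we have
$$d_k(Bg)=2c_kd_k(g)-c_{k-1}d_{k-1}(g)-c_{k+1}d_{k+1}(g).$$
So in the coordinates $d_k$ the matrix $-B$ has non-negative
off-diagonal entries, and $(e^{-tB})$ leaves $\K_+$ invariant.

Let $f,h$ be paired. Enumerate the vertices as $x_1,\dots,x_n$ so that
$(f_{x_i},h_{x_i})=\pm(f_i^*,h_i^*)$ for each $i$. For $i<j$ we get
$$(f_{x_i}-f_{x_j})(h_{x_i}-h_{x_j})\geq(f_i^*-f_j^*)(h_i^*-h_j^*)
\geq\sum_{k=i}^{j-1}d_k(f^*)d_k(h^*).$$
Multiplying by $\omega(x_i,x_j)$ and summing gives
$\a(f,h)\geq\b(f^*,h^*)$. Conditions (I1) and (I2) hold because the
forms are everywhere defined. By Theorem \ref{thm:main},
$e^{-tB}f^*-(e^{-tA}f)^*\in\K_+^\circ$. Taking the inner product with
$(1,\dots,1,0,\dots,0)\in\K_+$ proves the claim.
\end{proof}

\end{document}
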